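\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\operatorname{E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\se}{\widehat{\mathrm{se}}}

\begin{document}
\title{Constructing external comparator groups via transportability on an unknown scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
External comparator analyses that use a shared treatment arm require investigators to name the effect measure that is transportable between populations. The risk difference, risk ratio, and odds ratio generally lead to different answers. We develop inference that does not require this choice. For any connected network of trials with individual-level data, we assume only that conditional effects are transportable on \emph{some} increasing scale, treated as an unknown function. First, suppose the network contains a closed loop, such as two trials sharing two arms, and outcome means vary with at least two continuous covariates. Under explicit regularity and overlap conditions, the problem is then well posed: if the comparator mean is identified, its efficiency bound is finite. Second, we derive that bound. It is determined by the least-energy flow through the network that balances the distribution of outcome means. Third, we construct a single confidence interval that is uniformly valid over a class of smooth scales, whether or not the comparator mean is identified. The interval converges to the sharp identified set. When a loop identifies the scale, it is asymptotically equivalent to the efficient $\sqrt n$ Wald interval.
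\end{abstract}

\noindent\textbf{Key words:} external comparators; transportability of effect measures; unknown link function; network meta-analysis; partial identification; semiparametric efficiency

\section{INTRODUCTION}

Two treatments that were never studied in the same trial can be compared through a third treatment that their trials share \cite{bucher}. Ung et al.\ \cite{ung} gave a causal and semiparametric account of such \emph{external comparator} analyses, under transportability of either outcome means or effect measures. The second assumption allows baseline risk to differ between populations, but it must be stated on a particular scale. When baseline risks differ, transportability of the risk difference, risk ratio, and odds ratio are generally incompatible, and which to prefer remains disputed \cite{doi,xiao}.

Consider the psoriasis trials analyzed in \cite{ung}. ACCEPT studied etanercept, PHOENIX~1 studied placebo, and both studied two doses of ustekinumab. Each dose was used in a separate analysis on the difference scale. Together, however, the doses contain information about the scale. On the correct scale, the contrast between doses must agree across trials at every covariate value. We ask whether this information can replace the investigator's choice, and at what cost in precision.

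Existing efficiency theory for transported effects fixes the effect measure \cite{ung,multisource}. Data-driven approaches to the scale compare a few candidates \cite{caldwell} or use a parametric family \cite{jackson,boxcox}. Changes-in-changes avoids the choice through a model for outcome distributions, which generally gives only bounds for binary outcomes \cite{athey}. The idea that additivity can determine a scale is classical in conjoint measurement \cite{luce}. It also underlies additive models with an unknown link \cite{horowitz,jacho}, in which the components depend on different covariates. Here, the trial and treatment components are unrestricted functions of the \emph{same} covariates.

In this paper, we treat the scale as an infinite-dimensional nuisance parameter. We show that recovering it from a loop is a well-posed inverse problem (Theorem 1). We then derive the efficiency bound for the comparator mean in any network (Theorem 2). Our main result is a confidence interval that is valid without identification, asymptotically sharp, and efficient when a loop identifies the scale (Theorem 3). To our knowledge, efficient $\sqrt n$ inference for an indirect comparison with a nonparametric effect measure has not previously been available. All proofs are in the Supplement below.

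\section{SAMPLING AND DATA STRUCTURE}

\subsection{Sampling}
We combine finitely many trials under non-nested sampling, as in \cite{ung}. Observations are independent draws from the distribution of the composite dataset. The index trial is labeled $s=1$. The comparator treatment, labeled $a=2$, was studied only in other trials.

\subsection{Data structure}
We observe $O=(X,S,A,Y)$: covariates with known support $\cX\subseteq\mathbb R^d$, trial, assigned treatment, and an outcome $Y\in[0,1]$. An \emph{arm} is a pair $e=(s,a)$ such that trial $s$ studied treatment $a$, and $\cE$ is the set of arms. The \emph{network} is the bipartite graph whose vertices are trials and treatments and whose edges are arms. We assume it is connected. A \emph{loop} is a cycle of this graph, and $\cE_0$ is the set of arms that lie on loops.

Let $I_e=I\{(S,A)=e\}$ and $\zeta=\Pr[S=1]$, and define
\[
\pi_e(X)=\E[I_e\mid X],\qquad p(X)=\Pr[S=1\mid X],\qquad g_e(X)=\E[Y\mid X,I_e=1].
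\]
Let $\sigma_e^2(X)$ be the conditional variance of $Y$ in arm $e$. We often suppress the argument $X$. For a real function $f$, we write $f(g)$ for the vector $(f(g_e))_{e\in\cE}$. The supremum norm on a set $D$ is $\|\cdot\|_D$.

A vector $b\in\mathbb R^{\cE}$ is a \emph{unit flow} if
\[
\sum_a b_{s,a}=I(s=1)\ \text{ for every }s,\qquad \sum_s b_{s,a}=I(a=2)\ \text{ for every }a.
\]
It is a \emph{circulation} if all these sums are zero. Circulations form a linear space $\cZ$, spanned by the vectors with alternating signs $\pm1$ around loops. Its orthogonal complement consists of the additive arrays $(u_s+v_a)$. Let $\Pi$ be the orthogonal projection onto $\cZ$.

Fix a path from trial 1 to treatment 2, and let $c$ be the unit flow with alternating signs along it. In the design of \cite{ung}, $c_{1,0}=c_{0,2}=1$ and $c_{0,0}=-1$. Flows and electrical resistance are familiar in network meta-analysis on a known scale \cite{rucker,davies}.

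\section{IDENTIFICATION}

\subsection{Causal model and estimand}
Let $Y^a\in[0,1]$ be the potential outcome under treatment $a$, and let $\mu_{s,a}(x)=\E[Y^a\mid X=x,S=s]$. Write $w=\mu_{1,2}$. For a treatment $a$ studied in the index trial, $\E[Y^a\mid S=1]$ is identified from that trial alone. The remaining ingredient of the external comparison is
\[
\lambda\equiv\E[Y^{a=2}\mid S=1]=\E[w(X)\mid S=1].
\]

\subsection{Identifiability conditions}
A \emph{link} is a continuously differentiable function on $\mathbb R$ whose derivative is positive and bounded away from zero and infinity. On any compact subinterval of $(0,1)$, the identity, log, logit, and complementary log-log functions agree with links.

\medskip\noindent\textbf{(A1)} \emph{Internal validity.} Consistency and mean exchangeability over treatment hold in each trial, without trial engagement effects. Thus $\mu_e=g_e$ for $e\in\cE$.

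\medskip\noindent\textbf{(A2)} \emph{Positivity.} Each $\pi_e$ and $\sigma_e^2$ is bounded away from zero, and each $g_e$ is continuous.

\medskip\noindent\textbf{(A3)} \emph{Transportability on some scale.} There are an unknown link $h$ and unrestricted functions $u_s,v_a$ such that
\[
h\{\mu_{s,a}(x)\}=u_s(x)+v_a(x)\qquad\text{for }x\in\cX\text{ and }(s,a)\in\cE\cup\{(1,2)\}.
\]

Under A3, conditional contrasts on the scale $h$ are the same across trials. The next four conditions are needed only for Theorem 1 and Theorem 3(c). Let $J=\bigcup_{e\in\cE_0}g_e(\cX)$, with interior $J^\circ$.

\medskip\noindent\textbf{(A4)} \emph{Smoothness.} The set $\cX$ is a finite disjoint union of compact convex sets with nonempty interiors. On it, $X$ has a density bounded away from zero and infinity. For $e\in\cE_0$, the function $g_e$ is $C^2$ near $\cX$ and has nonvanishing gradient.

\medskip\noindent\textbf{(A5)} \emph{Covariate variation.} The set $J$ is a nonempty interval. For each $t\in J^\circ$, there are an interior point $x$, a loop, and an arm $e$ of that loop such that $g_e(x)=t$ and $\nabla g_e(x)$ is not parallel to the gradient at $x$ of any other arm of the loop.

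\medskip\noindent\textbf{(A6)} \emph{No ties at the extremes.} If $e\in\cE_0$ and $g_e(x)$ is an endpoint of $J$, then some loop through $e$ has all its other means at $x$ in $J^\circ$.

\medskip\noindent\textbf{(A7)} \emph{Overlap in outcome means.} The variable $w(X)$, and $g_e(X)$ for each path arm outside $\cE_0$, have bounded densities and take values in a compact subset of $J^\circ$.

\subsection{Identification}
Define the linear operator $Tf(x)=\Pi f(g(x))$, which measures the inconsistency of the network on the scale $f$. For a link $k$, put
\[
w^k=k^{-1}\{c\cdot k(g)\},\qquad \lambda(k)=\E[w^k\mid S=1].
\]
Call $k$ \emph{admissible} if $Tk=0$ and $0\le w^k\le1$ on $\cX$.

\begin{lemma}
Under A1--A3, $b\cdot h(g)=h(w)$ for every unit flow $b$. The values of $\lambda$ compatible with the observed data law are exactly the values $\lambda(k)$ for admissible $k$.
\end{lemma}

Every unit flow therefore gives the right answer on the right scale. The flows differ in their sensitivity to an error in the scale. A \emph{flow field} is a square-integrable function $b(X)$ whose values are unit flows. With $\omega=p/h'(w)$, define
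\[
\ell_b(f)=\E\big[\omega\,\{b\cdot f(g)-f(w)\}\big].
\]
We call $b$ \emph{balanced} if $\ell_b(f)=0$ for every continuous $f$. In words, the signed distribution of the arm-specific means used in the comparison reproduces the distribution of the counterfactual mean. An error in the link then cancels to first order.

\begin{theorem}
Suppose A1--A7 hold. Let $\cK$ be the space of continuous functions $f$ on $J$ with $Tf=0$.

\smallskip\noindent\textbf{(a) Stability.} The space $\cK$ is finite dimensional and consists of $C^1$ functions. There is $C<\infty$ such that every continuous $f$ satisfies
\[
\inf_{f_0\in\cK}\|f-f_0\|_J\le C\,\|Tf\|_{\cX}.
\]

\noindent\textbf{(b) Well-posedness.} If $\lambda$ is identified, a balanced flow field exists.

\smallskip\noindent\textbf{(c) Identification.} If $\cK=\operatorname{span}\{1,h\}$, we say the scale is identified, and then $\lambda$ is identified. The scale is identified in each of the following cases:
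\begin{enumerate}
\item[(i)] The points in A5 can be chosen so that the gradients of the $L$ arms of the loop span a space of dimension $L-1$.
\item[(ii)] There is exactly one loop, it has four arms, and their functions $h\{g_e(x)\}$ are affine with pairwise nonparallel slopes.
\end{enumerate}
\end{theorem}

For two trials sharing two arms, case (i) covers nonparametric outcome means with $d\ge3$. Case (ii) covers generalized linear models with $d\ge2$; the analyst need not know that the model is linear. Condition A5 cannot simply be dropped. In this design, if the contrast between the shared treatments is a constant $\tau\ne0$ on the scale $h$, then $F\circ h\in\cK$ for every continuous $F$ with period $\tau$.

\section{ESTIMATION}

\subsection{Efficient influence function}
Define the \emph{resistance} of an arm and the \emph{energy} of a flow field by
\[
R_e=\frac{h'(g_e)^2\sigma_e^2}{\pi_e},\qquad \|b\|_R^2=\E\Big[\omega^2\sum_eR_eb_e^2\Big].
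\]
Regularity of an estimator refers to the smooth submodels described in Section S3, in which the link varies together with the data law.

\begin{theorem}
Suppose A1--A3 hold and $w$ is bounded away from 0 and 1. If no balanced flow field exists, then $\lambda$ has no regular $\sqrt n$ estimator. Otherwise, there is a unique balanced flow field $b^*$ of least energy, and the efficient influence function is
\[
\Lambda(O)=\frac1\zeta\Big\{I(S=1)(w-\lambda)+\omega\sum_e b_e^*\,h'(g_e)\frac{I_e}{\pi_e}(Y-g_e)\Big\}.
\]
The efficiency bound is $V=\E[\Lambda^2]=\zeta^{-2}\big\{\E[I(S=1)(w-\lambda)^2]+\|b^*\|_R^2\big\}$.
\end{theorem}

Range conditions of this kind are standard in conditional moment models \cite{severini,ai}. Theorem 1 verifies the condition for the present problem. Replacing $h$ by the identity and $b^*$ by $c$ gives the influence function for the comparator mean under transportability of differences in \cite{ung}.

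\subsection{Proposed augmented weighting estimator}
Fix $\rho>1/4$, an integer $m$ with $\rho(1-2/m)>1/4$, and a constant $M>1$. Let $\cH$ be the class of links $k$ such that
\[
k(0)=0,\qquad M^{-1}\le k'\le M,\qquad k',\dots,k^{(m-1)}\text{ are $M$-Lipschitz}.
\]
We use a main sample of size $n$ and two independent auxiliary samples of size $N=\lceil n/\log n\rceil$. The auxiliary samples are an asymptotically negligible fraction of the data. Set $\epsilon_n=n^{-\rho}$ and $\eta_n=n^{-1/4}\log n$.

\medskip\noindent\textbf{(1)} \emph{Retain the plausible links.} From the first auxiliary sample, obtain estimates $\wh g_e\in[0,1]$ and $\wh\pi_e,\wh\sigma_e^2\in[M^{-1},1]$. Put $\wh p=\sum_a\wh\pi_{1,a}$ and $\wh w^k=k^{-1}\{c\cdot k(\wh g)\}$. Define the convex set
\[
\wh\cH=\big\{k\in\cH:\ |\Pi k(\wh g)|\le\epsilon_n\text{ and }-\epsilon_n\le\wh w^k\le1+\epsilon_n\text{ on }\cX\big\}.
\]
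If it is empty, report $[0,1]$. Otherwise, select a pilot link $\wt h\in\wh\cH$.

\medskip\noindent\textbf{(2)} \emph{Balance the flow.} Put $\wt w=\wh w^{\wt h}$ and $\wt\omega=\wh p/\wt h'(\wt w)$. Let $\wt R$ be diagonal with entries $\wt h'(\wh g_e)^2\wh\sigma_e^2/\wh\pi_e$. For a matrix $Z$ whose columns are a basis of $\cZ$, define
\[
\wt Q=Z(Z^\top\wt RZ)^{-1}Z^\top,\qquad \wt b=c-\wt Q\wt Rc,
\]
with $\wt Q=0$ if there are no loops. Let $\mathbb W$ be the Sobolev space $H^2[-1,2]$, and let $P_N$ average over the second auxiliary sample. Solve the ridge problem
\[
\wh f=\arg\min_{f\in\mathbb W}\ P_N\big[f(\wh g)^\top\wt Qf(\wh g)-2\wt\omega\{\wt b\cdot f(\wh g)-f(\wt w)\}\big]+\eta_n^2\|f\|_{\mathbb W}^2 .
\]
The estimated flow field is $\wh b=\wt b-\wt\omega^{-1}\wt Q\wh f(\wh g)$. This step adapts balancing and Riesz representer methods \cite{hirshberg,cns}.

\medskip\noindent\textbf{(3)} \emph{Estimate.} For $k\in\wh\cH$, define
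\[
\Gamma_k(O;\theta)=I(S=1)(\wh w^k-\theta)+\frac{\wh p}{k'(\wh w^k)}\Big\{(\wh b-c)\cdot k(\wh g)+\sum_e\wh b_e\,k'(\wh g_e)\frac{I_e}{\wh\pi_e}(Y-\wh g_e)\Big\}.
\]
Let $\wh\lambda(k)$ solve $\sum_{i=1}^n\Gamma_k(O_i;\theta)=0$ in the main sample. With $n_1=\sum_iI(S_i=1)$, put
\[
\se(k)=n_1^{-1}\Big[\sum_{i=1}^n\Gamma_k\{O_i;\wh\lambda(k)\}^2\Big]^{1/2}.
\]
The point estimator is $\wh\lambda(\wt h)$.

\subsection{Statistical inference}
Following the principle of Berger and Boos \cite{berger}, let $\mathcal I_n$ be the smallest closed interval containing
\[
\wh\lambda(k)\pm z_{1-\alpha/2}\,\se(k)\qquad\text{for all }k\in\wh\cH.
\]
We use one condition on the nuisance estimators.

\medskip\noindent\textbf{(A8)} \emph{Rates.} For each arm, $\|\wh g_e-g_e\|_\cX+\|\wh\pi_e-\pi_e\|_\cX=o_P(\epsilon_n)$.

\medskip For example, under the density condition in A4, local polynomial regression satisfies A8 for some $\rho>1/4$ when these functions are H\"older of order greater than $d/2$.

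\begin{theorem}
Suppose A1--A3 and A8 hold, with $h\in\cH$ and $\pi_e,\sigma_e^2\ge M^{-1}$.

\smallskip\noindent\textbf{(a) Validity.} We have $\liminf_n\Pr[\lambda\in\mathcal I_n]\ge1-\alpha$. This holds uniformly over any family of causal models that satisfy these conditions with A8 holding uniformly.

\smallskip\noindent\textbf{(b) Sharpness.} The identified set $\{\lambda(k):k\in\cH\text{ admissible}\}$ is an interval. The endpoints of $\mathcal I_n$ converge in probability to its endpoints.

\smallskip\noindent\textbf{(c) Efficiency.} Suppose also that A4--A7 hold, the scale is identified, and each $\|\wh\sigma_e^2-\sigma_e^2\|_\cX=o_P(1)$. Then, uniformly over $k\in\wh\cH$,
\[
\wh\lambda(k)-\lambda=\frac1n\sum_{i=1}^n\Lambda(O_i)+o_P(n^{-1/2}),\qquad n\,\se(k)^2=V+o_P(1).
\]
Hence $\wh\lambda(\wt h)$ is regular and efficient, and the endpoints of $\mathcal I_n$ are $\wh\lambda(\wt h)\pm z_{1-\alpha/2}\sqrt{V/n}+o_P(n^{-1/2})$.

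\smallskip\noindent\textbf{(d) Transportability in mean.} If $\mu_{s,a}$ does not depend on $s$, then $\mathcal I_n$ has length $O_P(n^{-1/2})$.
\end{theorem}

Parts (a), (b), and (d) allow discrete covariates and networks without loops. The analyst does not need to determine which case applies. In part (c), neither the choice of $M$ and $m$ nor the protection against nonidentification has a first-order cost.

\subsection{Comparing efficiency on known and unknown scales}
Let $Q$ and $b^0$ be defined like $\wt Q$ and $\wt b$, using the true resistances. Then $\sum_eR_e(b^0_e)^2$ is the effective resistance between the index trial and the comparator treatment.

\begin{corollary}
Under the conditions of Theorem 2, the efficiency bound when $h$ is known is $V_0=\zeta^{-2}\{\E[I(S=1)(w-\lambda)^2]+\|b^0\|_R^2\}$. If a balanced flow field exists, then
\[
V-V_0=\frac1{\zeta^2}\sup_f\frac{\ell_{b^0}(f)^2}{\E[f(g)^\top Qf(g)]},
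\]
where the supremum is over continuous $f$ and $0/0=0$.
\end{corollary}

The cost of an unknown scale is thus large when some error in the link moves the answer substantially but creates little inconsistency around the loops.

\section{WORKED EXAMPLE}
Let $X$ be uniform on $[-1,1]^2$. Suppose both trials include treatments $0$ and $0^*$, all arms have constant positive probabilities, and the outcome is binary with the following log odds:
\[
\begin{array}{l|ccc}
 & a=0 & a=0^* & a=2\\ \hline
\text{external trial} & 2x_1 & 2x_1+x_2 & 2x_1-\tfrac12\\[2pt]
\text{index trial} & x_1+x_2+\tfrac12 & x_1+2x_2+\tfrac12 & x_1+x_2\ \text{(unobserved)}
\end{array}
\]
The rows differ by $x_2-x_1+\frac12$, so A3 holds and transportability in mean fails. The four loop arms have pairwise nonparallel slopes. On the logit scale, $J=[-3,3.5]$. Each endpoint is attained by one arm at one corner, where the other three loop means are in $J^\circ$. The last column stays in $[-2.5,2]$. Thus A4--A7 and case (ii) of Theorem 1 hold, and $\lambda=1/2$ is efficiently estimable without knowing that the link is logistic.

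Now remove both arms with $a=0^*$. The only unit flow is $c$. Take a nonzero smooth $f\ge0$ supported where the log odds lie in $(-2.5,-2)$. Among $g_{0,2}$, $g_{0,0}$, $g_{1,0}$, and $w$, only $g_{0,2}$ visits that range, so $\ell_c(f)>0$. By equation (\ref{eq:deriv}) below, $\lambda$ is no longer identified.

\section{DISCUSSION}
A second shared arm, or another closed loop, can determine the scale of an indirect comparison and support efficient $\sqrt n$ inference. When it does not, the same procedure reports the range of answers that the data allow. The results also apply to difference-in-differences with repeated cross-sections, where dependence on the scale is a recognized problem \cite{roth}. Groups then play the role of trials, and two pre-treatment periods form a loop.

Some limitations remain. Condition A3 can fail, for example through unmeasured effect modification. The scale is learned only over the range of means seen on loops. In the psoriasis trials, placebo response was far below ustekinumab response \cite{ung}, so A7 is implausible for transporting placebo. One should then expect bounds that depend on $\cH$. We have not established the optimal interval length in every partially or weakly identified case. Finally, the results are asymptotic. We have not studied finite-sample performance or algorithms for optimizing over $\wh\cH$.

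\section*{SUPPLEMENT}
Throughout, $C$ denotes a finite constant that may change from line to line.

\subsection*{S1. Proof of Lemma 1}
Under A3, any unit flow satisfies $b\cdot h(g)=\sum_{(s,a)\in\cE}b_{s,a}(u_s+v_a)=u_1+v_2=h(w)$. Additivity also gives $Th=0$. Hence $h$ is admissible and $\lambda=\lambda(h)$.

Conversely, let $k$ be admissible. Then $k(g)$ is an additive array $(u_s+v_a)$, and $k(w^k)=c\cdot k(g)=u_1+v_2$. Given $(X,S)$, draw potential outcomes independently of $A$. Use the observed outcome laws for the arms in $\cE$, and a Bernoulli law with mean $w^k$ for $(1,2)$. This model satisfies A1--A3, reproduces the observed law, and has $\lambda=\lambda(k)$. \qed

\medskip For compactly supported $f\in C^1$, differentiating the equation that defines $w^{h+tf}$ gives
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\lambda(h+tf)\Big|_{t=0}=\frac{\ell_c(f)}{\zeta}.
\end{equation}

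\subsection*{S2. Proof of Theorem 1}
The proof combines the compactness argument used for additive models \cite{breiman,donnell} with an averaging device from the regularity theory of functional equations \cite{jarai}.

Let $\nu$ be the sum of the laws of $g_e(X)$ over $e\in\cE_0$. By A4 and A5, $\nu$ has a bounded density that is bounded away from zero on compact subsets of $J^\circ$. For $q\in\{2,\infty\}$, let $\|f\|_q$ be the $L^q(\nu)$ norm, and let $\|Tf\|_q$ be the $L^q$ norm under the law of $X$. When $q=\infty$, we take $f$ continuous.

\medskip\noindent\emph{Step 1: interior estimate.} Fix $t_0\in J^\circ$, with the point $x_0$, arm $e$, and loop supplied by A5. Let $z$ be the alternating sign vector of the loop, with $z_e=1$. Then $|z\cdot f(g)|\le C|Tf|$.

By A5, some direction is orthogonal to $\nabla g_e(x_0)$ and to none of the other gradients of the loop. Hence a small neighborhood of $x_0$ has $C^2$ coordinates $(t,y)$, ranging over a box $J_0\times D$, in which $g_e=t$ and $\partial g_{e'}/\partial y_1\ne0$ for the other arms $e'$ of the loop. Let $\chi$ be a smooth density with compact support inside $D$. Integrate the identity
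\[
f(t)=z\cdot f(g)-\sum_{e'\ne e}z_{e'}f(g_{e'})
\]
against $\chi(y)\,dy$. In the term for $e'$, substitute $r=g_{e'}(t,y)$ for $y_1$. For almost every $t\in J_0$, this gives
\begin{equation}\label{eq:avg}
f(t)=\int\{z\cdot f(g)\}(t,y)\,\chi(y)\,dy+\int G(t,r)f(r)\,dr .
\end{equation}
The kernel $G$ is $C^1$. It vanishes for $r$ outside a compact subset of $J^\circ$, because a function with nonvanishing gradient maps interior points to interior values.

Cover a compact interval $J_1\subset J^\circ$ by finitely many intervals $J_0$. Jensen's inequality and (\ref{eq:avg}) give
\begin{equation}\label{eq:int}
\|f1_{J_1}\|_q\le C\|Tf\|_q+\|Kf\|_q,
\end{equation}
where $K$ is an integral operator whose kernel is bounded and compactly supported in $J^\circ\times J^\circ$. Such an operator is compact on $L^2(\nu)$ and satisfies $\|Kf\|_\infty\le C\|f\|_2$.

\medskip\noindent\emph{Step 2: endpoints.} Let $d_e(x)$ be the distance from $g_e(x)$ to the endpoints of $J$. For $e\in\cE_0$, the continuous function
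\[
\max\Big\{d_e,\ \max_{\text{loops through }e}\ \min_{e'\ne e\text{ in the loop}}d_{e'}\Big\}
\]
is positive by A6. By compactness, all these functions exceed some $\delta>0$. Let $J_1$ consist of the points of $J$ at distance at least $\delta$ from its endpoints. At every $x$, either $g_e\in J_1$, or some loop through $e$ has all its other means in $J_1$. Therefore
\[
|f(g_e)|\le C|Tf|+\sum_{e'\in\cE_0}|(f1_{J_1})(g_{e'})|.
\]
Together with (\ref{eq:int}), this yields
\begin{equation}\label{eq:fred}
\|f\|_q\le C\|Tf\|_q+C\|Kf\|_q.
\end{equation}

\noindent\emph{Step 3: stability.} By (\ref{eq:fred}) and compactness of $K$, every bounded sequence $f_j$ in $L^2(\nu)$ with $Tf_j\to0$ has a convergent subsequence. So the null space $\cK_2$ of $T$ in $L^2(\nu)$ is finite dimensional, and
\begin{equation}\label{eq:gap}
\|f\|_2\le C\|Tf\|_2\qquad\text{for }f\perp\cK_2.
\end{equation}
Indeed, a sequence of unit vectors violating (\ref{eq:gap}) would have a limit point of norm one that both lies in $\cK_2$ and is orthogonal to it.

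If $f\in\cK_2$, then (\ref{eq:avg}) gives a version of $f$ that is $C^1$ on $J^\circ$. By continuity, each loop identity holds wherever all its means are in $J^\circ$. Suppose $g_e(x_1)=\max J$, and join $x_1$ by a segment to an interior point $x_2$ of the same convex piece. Since $x_1$ is a maximizer and the gradient is nonzero, $\nabla g_e(x_1)\cdot(x_1-x_2)>0$. Thus $t=g_e$ is a $C^1$ parameter along the segment near $x_1$. The loop in A6 expresses $f(t)$ through values of $f$ at interior points, so $f$ extends in a $C^1$ manner to $\max J$. The other endpoint is treated in the same way. Hence $\cK_2=\cK\subset C^1(J)$.

For continuous $f$, let $f_0$ be its $L^2(\nu)$ projection onto $\cK$. Apply (\ref{eq:fred}) with $q=\infty$, and then (\ref{eq:gap}), to $f-f_0$. This proves (a).

\medskip\noindent\emph{Step 4: balanced flows.} By A7, $\ell_c$ is a bounded functional on $L^2(\nu)$. Suppose $\ell_c(f)\ne0$ for some $f\in\cK$. Extend $f$ to a compactly supported $C^1$ function. For small $t$, the link $h+tf$ is admissible, because $w$ stays in a compact subset of $(0,1)$. By (\ref{eq:deriv}) and Lemma 1, $\lambda$ is not identified.

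Identification therefore implies that $\ell_c$ vanishes on $\cK$. By (\ref{eq:gap}), $|\ell_c(f)|\le C\|Tf\|_2$. The Riesz representation theorem gives a square-integrable, $\cZ$-valued function $z(X)$ with $\ell_c(f)=-\E[\omega z\cdot f(g)]$; here we use that $\omega$ is bounded away from zero. Then $c+z$ is balanced, which proves (b).

\medskip\noindent\emph{Step 5: identification.} If the scale is identified, every admissible $k$ is an affine function of $h$ on $J$. All means on the path, as well as $w$, lie in $J$. Hence $w^k=w$, and $\lambda$ is identified.

In case (i), let $f\in\cK$ and $\varphi=f'/h'$. Near the point chosen for $t\in J^\circ$,
\[
\sum_ez_ef'(g_e)\nabla g_e=0=\sum_ez_eh'(g_e)\nabla g_e .
\]
The space of linear relations among these gradients is one dimensional. So $\varphi(g_e)=\varphi(g_{e'})$ near that point, where $e$ is the arm in A5 and $e'$ is another arm of the loop. Their gradients are independent, so the local image of $(g_e,g_{e'})$ contains an open rectangle. Thus $\varphi$ is constant near $t$, and hence on $J^\circ$. It follows that $f\in\operatorname{span}\{1,h\}$.

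In case (ii), write $F=f\circ h^{-1}$, and label the four affine functions so that
\[
F(l_1)-F(l_2)-F(l_3)+F(l_4)=0,\qquad l_4=l_2+l_3-l_1.
\]
Fix one of them. For each of the other three, take a finite difference in a direction along which that function is constant and the fixed one has slope one. The result shows that all small third differences of $F$ vanish locally. Hence $F$ is locally, and therefore globally, a polynomial of degree at most two on $h(J^\circ)$. Since
\[
l_1^2-l_2^2-l_3^2+l_4^2=2(l_1-l_2)(l_1-l_3)\not\equiv0,
\]
its quadratic coefficient is zero. \qed

\subsection*{S3. Proofs of Theorem 2 and Corollary 1}
Take a bounded, mean-zero function $\xi(X,S,A)$, bounded continuous functions $\dot u_s,\dot v_a$, and a smooth, compactly supported $f$. Define a submodel as follows. Multiply the law of $(X,S,A)$ by $1+t\xi$, use the link $h+tf$, and define the means by
\[
(h+tf)(\mu_{s,a,t})=h(\mu_{s,a})+t(\dot u_s+\dot v_a).
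\]
Write $g_{e,t}=\mu_{e,t}$, and multiply the conditional outcome law in arm $e$ by $1+(g_{e,t}-g_e)(Y-g_e)/\sigma_e^2$. For small $t$, this defines a model satisfying A1--A3.

Put $y_e=\dot u_s+\dot v_a-f(g_e)$ for $e=(s,a)$. The score and the information at $t=0$ are
\[
\xi+\sum_e\frac{I_ey_e(Y-g_e)}{h'(g_e)\sigma_e^2}
\qquad\text{and}\qquad
\E[\xi^2]+\|y\|^2,\quad\text{where }\|y\|^2=\E\sum_e\frac{y_e^2}{R_e}.
\]
The derivative of the estimand is $\dot\lambda=\zeta^{-1}\{\E[\xi I(S=1)(w-\lambda)]+D\}$, where for every flow field $b$,
\begin{equation}\label{eq:D}
D=\E[\omega\{\dot u_1+\dot v_2-f(w)\}]=\E[\omega\,b\cdot y]+\ell_b(f).
\end{equation}

If $b$ is balanced, then $|D|\le\|b\|_R\|y\|$. Conversely, suppose $|D|\le C\|y\|$ for all these submodels. The Riesz theorem gives $y^*$, in the closure of the linear space of such $y$, with $D=\E\sum_ey_e^*y_e/R_e$. Set $b_e^*=y_e^*/(\omega R_e)$, so that $D=\E[\omega b^*\cdot y]$. Taking $f=0$ and varying $\dot u,\dot v$ shows that $b^*$ is almost surely a unit flow. Then (\ref{eq:D}) shows that $\ell_{b^*}(f)=0$ for smooth $f$, and hence for continuous $f$. Moreover,
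\[
\sup D^2/\|y\|^2=\|y^*\|^2=\|b^*\|_R^2.
\]
So $b^*$ has least energy among balanced fields, and it is unique by strict convexity.

The supremum of the Cram\'er--Rao bounds over these submodels is therefore $V$ if a balanced field exists, and infinite otherwise. In the first case, $\Lambda$ lies in the closure of the scores, and its covariance with each score is $\dot\lambda$. By the convolution theorem \cite{vdv}, the limit law of a regular estimator has a normal convolution factor with variance equal to each submodel's bound. This is impossible for an unbounded set of variances. Theorem 2 follows.

For Corollary 1, note that $QRz=z$ for $z\in\cZ$, that $QRQ=Q$, and that $QRb^0=0$, where $R=\operatorname{diag}(R_e)$. Thus every flow field has the form $b^0+z$, with $\|b^0+z\|_R^2=\|b^0\|_R^2+\|z\|_R^2$. Repeating the argument above with $f=0$ gives $V_0$. Balance means that
\[
\langle z,\,Qf(g)/\omega\rangle_R=-\ell_{b^0}(f)\qquad\text{for all continuous }f.
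\]
The least squared norm of such a $z$ is the squared norm of this functional. Since $\|Qf(g)/\omega\|_R^2=\E[f(g)^\top Qf(g)]$, the formula follows. \qed

\subsection*{S4. Two lemmas for Theorem 3}
Write $\epsilon=\epsilon_n$, $\eta=\eta_n$, and $\Gamma_k=\Gamma_k(\cdot\,;\lambda)$. The symbols $P$ and $\E$ integrate over a new observation with the auxiliary samples held fixed. The main-sample average is $P_n$, and $\|\cdot\|_2$ now denotes the $L^2(P)$ norm.

By A8, with probability tending to one the nuisance errors are at most $\epsilon$ and $\wh\cH$ contains every admissible link in $\cH$. We work on this event. Because $\sum_e\wh b_e=1$, we have $|\wh b|\ge1/C$ and $|\Gamma_k|\le C|\wh b|$. Also,
\begin{equation}\label{eq:basic}
\wh\lambda(k)-\lambda=(n/n_1)P_n\Gamma_k .
\end{equation}
Call an arm \emph{active} if it lies on a loop or on the chosen path. Every unit flow vanishes on the other arms.

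\begin{lemma}
Let $\mathcal G$ be a set of links determined by the auxiliary samples. Suppose $k'$, $1/k'$, and $k''$ are uniformly bounded, and $k$ is uniformly bounded on $[-1,2]$. Suppose an interval $U\subseteq[-1,2]$ contains the values of all $\wh w^k$, $k\in\mathcal G$, and of all active $\wh g_e$.

\smallskip\noindent(i) Uniformly over $k\in\mathcal G$, with $f=k-h$,
\[
P\Gamma_k=\E\Big[\frac{\wh p}{k'(\wh w^k)}\{\wh b\cdot f(g)-f(w)\}\Big]+O\big(\|\wh b\|_2\epsilon^2+\|\wh w^k-w\|_\cX^2\big).
\]
(ii) If $\mathcal G$ has diameter $\Delta$ in $C^1(U)$, then
\[
\sup_{k,k_0\in\mathcal G}|(P_n-P)(\Gamma_k-\Gamma_{k_0})|=O_P\big(\|\wh b\|_2\sqrt{\Delta/n}\big).
\]
\end{lemma}

\begin{proof}
We have $\E[I_e(Y-\wh g_e)/\wh\pi_e\mid X]=g_e-\wh g_e+O(\epsilon^2)$ and $c\cdot k(\wh g)=k(\wh w^k)$. By Taylor expansion, the expression in braces in $\Gamma_k$ has conditional mean
\[
\wh b\cdot k(g)-k(\wh w^k)+O(|\wh b|\epsilon^2).
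\]
Lemma 1 gives $\wh b\cdot k(g)=k(w)+\wh b\cdot f(g)-f(w)$. Expanding $k(w)-k(\wh w^k)$ about $\wh w^k$ now gives
\[
\begin{split}
\E[\Gamma_k\mid X]={}&p(w-\lambda)+(p-\wh p)(\wh w^k-w)+\frac{\wh p}{k'(\wh w^k)}\{\wh b\cdot f(g)-f(w)\}\\
&+O(|\wh b|\epsilon^2+|\wh w^k-w|^2).
\end{split}
\]
Since $\E[p(w-\lambda)]=0$, part (i) follows.

For (ii), the defining equations give $|\wh w^k-\wh w^{k_0}|\le C\|k-k_0\|_U$. Hence
\[
|\Gamma_k-\Gamma_{k_0}|\le C|\wh b|\,\|k-k_0\|_{C^1(U)}.
\]
A uniformly bounded class with uniformly Lipschitz derivatives has log covering number at most $C/\delta$ at radius $\delta$ in $C^1(U)$. Symmetrization and Dudley's entropy bound \cite{vw} therefore bound the conditional expectation of the supremum by $C\|\wh b\|_2n^{-1/2}\int_0^\Delta\delta^{-1/2}\,d\delta$.
\end{proof}

Define the plug-in imbalance and energy by
\[
\wt\ell_b(f)=\E[\wt\omega\{b\cdot f(\wh g)-f(\wt w)\}],\qquad \|b\|_{\wt R}^2=\E[\wt\omega^2b^\top\wt Rb].
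\]
Let $\|\cdot\|_*$ be the dual norm of $\mathbb W$.

\begin{lemma}
(i) We have $\|\wh b\|_\cX\le C\eta^{-2}$ and $\|\wh b\|_2=O_P(\eta^{-1})$.

\smallskip\noindent(ii) If a fixed flow field $b$ satisfies $\|\wt\ell_b\|_*=o_P(\eta)$, then
\[
\|\wh b\|_{\wt R}\le\|b\|_{\wt R}+o_P(1),\qquad \|\wt\ell_{\wh b}\|_*=O_P(\eta).
\]
\end{lemma}

\begin{proof}
Put $B(f,f_1)=\E[f(\wh g)^\top\wt Qf_1(\wh g)]$. Let $B_N$ and $\ell_N$ be the second-sample versions of $B$ and $\wt\ell_{\wt b}$. Point evaluation is bounded on $\mathbb W$. Thus $B_N$ and $\ell_N$ are averages of independent bounded Hilbert-space elements, using the Hilbert--Schmidt norm for $B_N$. Computing second moments gives
\begin{equation}\label{eq:hs}
\|B_N-B\|_{\rm op}+\|\ell_N-\wt\ell_{\wt b}\|_*=O_P(N^{-1/2})=o_P(\eta^2).
\end{equation}
The ridge solution satisfies
\begin{equation}\label{eq:normal}
B_N(\wh f,f)+\eta^2\langle\wh f,f\rangle_{\mathbb W}=\ell_N(f)\qquad\text{for }f\in\mathbb W.
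\end{equation}
Write $\beta=B(\wh f,\wh f)^{1/2}$. The matrix identities at the end of Section S3 give $\|\wh b\|_{\wt R}^2=\|\wt b\|_{\wt R}^2+\beta^2$.

Taking $f=\wh f$ in (\ref{eq:normal}) yields $\|\wh f\|_{\mathbb W}\le C\eta^{-2}$ and $B_N(\wh f,\wh f)\le C\eta^{-2}$. By (\ref{eq:hs}), $\beta^2=O_P(\eta^{-2})$. This proves (i).

For (ii), put $z=b-\wt b$, which takes values in $\cZ$. By Cauchy--Schwarz,
\[
\wt\ell_{\wt b}(\wh f)=\wt\ell_b(\wh f)-\E[\wt\omega z\cdot\wh f(\wh g)]\le o_P(\eta)\|\wh f\|_{\mathbb W}+\|z\|_{\wt R}\,\beta .
\]
Combine this with (\ref{eq:hs}) and (\ref{eq:normal}), and use $o_P(\eta)\|\wh f\|_{\mathbb W}\le\frac14\eta^2\|\wh f\|_{\mathbb W}^2+o_P(1)$. We obtain
\[
\beta^2+\tfrac12\eta^2\|\wh f\|_{\mathbb W}^2\le\|z\|_{\wt R}\,\beta+o_P(1).
\]
Hence $\beta\le\|z\|_{\wt R}+o_P(1)$ and $\|\wh f\|_{\mathbb W}=O_P(\eta^{-1})$. The energy bound follows from $\|b\|_{\wt R}^2=\|\wt b\|_{\wt R}^2+\|z\|_{\wt R}^2$.

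Finally, $\wt\ell_{\wh b}=\wt\ell_{\wt b}-B(\wh f,\cdot)$. By (\ref{eq:hs}) and (\ref{eq:normal}), its norm is at most $\eta^2\|\wh f\|_{\mathbb W}+o_P(\eta^2)(1+\|\wh f\|_{\mathbb W})=O_P(\eta)$.
\end{proof}

\subsection*{S5. Proof of Theorem 3}
\noindent\emph{Part (a).} Since $h\in\wh\cH$, it suffices to prove coverage of the interval for $k=h$. Given the auxiliary samples, the variables $\Gamma_h(O_i)$ are independent and identically distributed. Let $\tau^2$ be their variance. The outcome noise alone gives
\[
\tau^2\ge\E[\operatorname{Var}(\Gamma_h\mid X,S,A)]\ge\|\wh b\|_2^2/C.
\]
Lemma 2(i), with $f=0$, gives $\sqrt n\,|P\Gamma_h|/\tau\le C\sqrt n\,\epsilon^2\to0$. Lemma 3(i) gives
\[
|\Gamma_h|\le C\eta^{-2}=C\sqrt n/\log^2n.
\]
The Berry--Esseen error for $\sqrt n(P_n-P)\Gamma_h/\tau$ is therefore $O(\log^{-2}n)$. The same bound and Chebyshev's inequality give $P_n\Gamma_h^2/\tau^2\to1$ in probability. Replacing $\lambda$ by $\wh\lambda(h)$ changes each summand $\Gamma_h$ by $O_P(\tau/\sqrt n)$. By (\ref{eq:basic}), $\{\wh\lambda(h)-\lambda\}/\se(h)$ is asymptotically standard normal. All constants depend only on $M$, $m$, and the network, which gives uniformity.

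\medskip\noindent\emph{Part (b).} For $k\in\wh\cH$, we have $|(\wh b-c)\cdot k(\wh g)|\le C|\wh b|\epsilon$, because $\wh b-c\in\cZ$. Also $\|\wh w^k-w^k\|_\cX\le C\epsilon$. Thus
\[
P\Gamma_k=\zeta\{\lambda(k)-\lambda\}+O(\|\wh b\|_2\epsilon).
\]
Lemma 2(ii), together with the variance bound for $\Gamma_h$, gives $\sup_k|(P_n-P)\Gamma_k|=O_P(\|\wh b\|_2/\sqrt n)$. Since $\|\wh b\|_2=O_P(\eta^{-1})$ and $\epsilon=o(\eta)$, both errors vanish. Consequently, $\wh\lambda(k)-\lambda(k)$ and $\se(k)$ tend to zero uniformly over $\wh\cH$.

The set $\wh\cH$ contains all admissible links in $\cH$, and its elements satisfy the admissibility constraints up to an error $C\epsilon$. By Arzel\`a--Ascoli, $\cH$ is compact under locally uniform convergence. The constraints and $\lambda(k)$ are continuous in this topology, so the endpoints converge as claimed. Admissibility is the convex condition $Tk=0$, $k(0)\le c\cdot k(g)\le k(1)$. Hence the identified set is an interval.

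\medskip\noindent\emph{Part (c).} We first locate the retained links. Every $k\in\wh\cH$ has $\|Tk\|_\cX\le C\epsilon$. By Theorem 1(a), there are constants $a_0(k),a_1(k)$ with $\|k-a_0-a_1h\|_J\le C\epsilon$. The derivative bounds force $1/C\le a_1\le C$ for large $n$. The function $\Gamma_k$ is unchanged by increasing affine transformations of $k$. When analyzing it, we may therefore replace $k$ by $(k-a_0)/a_1$.

After this replacement, $f=k-h$ satisfies $\|f\|_J\le C\epsilon$. Since the active means and $w$ lie in $J$, it follows that $\|\wh w^k-w\|_\cX\le C\epsilon$. Let $U$ be a $C\epsilon$-neighborhood of $J$ containing all the estimated values. The Landau--Kolmogorov inequality on an interval of length bounded away from zero states that
\[
\|f^{(j)}\|_U\le C\big(\|f\|_U^{1-j/m}\|f^{(m)}\|_U^{j/m}+\|f\|_U\big).
\]
As $f$ is Lipschitz, $\|f\|_U\le C\epsilon$, and hence
\begin{equation}\label{eq:kappa}
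\|f\|_{C^2(U)}\le C\kappa,\qquad \kappa=\epsilon^{1-2/m}.
\end{equation}
Our choice of $m$ ensures that $\kappa=o(\eta)$ and $\eta\kappa=o(n^{-1/2})$.

Next we show that $\wh b$ converges to $b^*$, which exists by Theorems 1 and 2. Applying (\ref{eq:kappa}) to the pilot link gives, for every flow field $b$,
\begin{equation}\label{eq:plug}
\|a_1(\wt h)\,\wt\ell_b-\ell_b\|_*\le C\kappa\|b\|_2 .
\end{equation}
Moreover, $\wt\omega^2\wt R_e/(\omega^2R_e)\to1$ uniformly on active arms, in probability. Since $\ell_{b^*}=0$, Lemma 3(ii) applies with $b=b^*$. Together with (\ref{eq:plug}), it gives
\begin{equation}\label{eq:bhat}
\|\wh b\|_R\le\|b^*\|_R+o_P(1),\qquad \|\ell_{\wh b}\|_*=O_P(\eta).
\end{equation}
By Section S3, $\omega Rb^*$ can be approximated in $L^2$ by arrays $y_e=\dot u_s+\dot v_a-f_1(g_e)$ with $f_1$ smooth. For each fixed such array, (\ref{eq:D}) and (\ref{eq:bhat}) give
\[
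\E[\omega(\wh b-b^*)\cdot y]=-\ell_{\wh b}(f_1)=o_P(1).
\]
Because $\|\wh b\|_2=O_P(1)$, it follows that $\langle b^*,\wh b-b^*\rangle_R=o_P(1)$. Therefore
\[
\|\wh b-b^*\|_R^2=\|\wh b\|_R^2-\|b^*\|_R^2-2\langle b^*,\wh b-b^*\rangle_R=o_P(1).
\]

We now bound the bias. Extend $f=k-h$ from $J$ to $[-1,2]$ by its tangent lines at the endpoints. By (\ref{eq:kappa}), the extension has $\mathbb W$ norm at most $C\kappa$. Also $\wh p/k'(\wh w^k)=\omega+O(\kappa)$. Lemma 2(i) and (\ref{eq:bhat}) give, uniformly in $k$,
\[
P\Gamma_k=\ell_{\wh b}(f)+O_P(\kappa^2)=O_P(\eta\kappa)=o_P(n^{-1/2}).
\]

For the stochastic term, Lemma 2(ii) with $\Delta\le C\kappa$ gives $\sup_k|(P_n-P)(\Gamma_k-\Gamma_h)|=o_P(n^{-1/2})$. Term-by-term comparison gives
\begin{equation}\label{eq:close}
\sup_k|\Gamma_k-\zeta\Lambda|\le C|\wh b-b^*|+C\kappa|\wh b|,
\end{equation}
and the right side tends to zero in $L^2(P)$. By conditional Chebyshev, $(P_n-P)\Gamma_h=\zeta P_n\Lambda+o_P(n^{-1/2})$. Equation (\ref{eq:basic}) now yields the stated expansion. Equation (\ref{eq:close}) and the law of large numbers give uniform consistency of $n\,\se(k)^2$.

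Finally, the covariance of $\Lambda$ with each score in Section S3 equals $\dot\lambda$. Le Cam's third lemma \cite{vdv} therefore gives regularity; the $o(n)$ auxiliary observations do not affect the limiting likelihood ratios.

\medskip\noindent\emph{Part (d).} Under transportability in mean, every $k\in\cH$ satisfies A3 with the same $w$. The terms along the path cancel, so $c\cdot f(g)=f(w)$ for every $f$. Thus $\|\wt\ell_c\|_*=O(\epsilon)=o(\eta)$, and Lemma 3(ii) gives $\|\wh b\|_2=O_P(1)$. Applying Lemma 2(i) with each $k$ as the true link gives $\sup_k|P\Gamma_k|=O_P(\epsilon^2)$. Lemma 2(ii) and (\ref{eq:basic}) then give $\sup_k|\wh\lambda(k)-\lambda|=O_P(n^{-1/2})$. The bound $|\Gamma_k|\le C|\wh b|$ gives the same order for $\sup_k\se(k)$. \qed

\renewcommand{\refname}{REFERENCES}
\begin{thebibliography}{99}\small
\bibitem{bucher} Bucher HC, Guyatt GH, Griffith LE, Walter SD. The results of direct and indirect treatment comparisons in meta-analysis of randomized controlled trials. \emph{J Clin Epidemiol} 50, 683--691 (1997).
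\bibitem{ung} Ung L, Wang G, Haneuse S, Hernandez-Diaz S, Hern\'an MA, Dahabreh IJ. Constructing external comparator groups via transportability in mean or in effect measure. arXiv:2604.19977 (2026).
\bibitem{doi} Doi SA et al. Questionable utility of the relative risk in clinical research: a call for change to practice. \emph{J Clin Epidemiol} 142, 271--279 (2022).
\bibitem{xiao} Xiao M et al. Is the odds ratio ``portable'' in meta-analysis? Time to consider bivariate generalized linear mixed model. \emph{J Clin Epidemiol} 142, 280--287 (2022).
\bibitem{multisource} Efficient estimation of the target population average treatment effect from multi-source data. arXiv:2405.10769 (2024).
\bibitem{caldwell} Caldwell DM, Welton NJ, Dias S, Ades AE. Selecting the best scale for measuring treatment effect in a network meta-analysis. \emph{Res Synth Methods} 3, 126--141 (2012).
\bibitem{jackson} Jackson D, Baker R, Bowden J. A sensitivity analysis framework for the treatment effect measure used in the meta-analysis of comparative binary data from randomised controlled trials. \emph{Stat Med} 32, 931--940 (2013).
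\bibitem{boxcox} Treatment effect identification when the transformation is unknown: generalized difference-in-differences over the Box--Cox family. arXiv:2612.25411 (2026).
\bibitem{athey} Athey S, Imbens GW. Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74, 431--497 (2006).
\bibitem{luce} Luce RD, Tukey JW. Simultaneous conjoint measurement. \emph{J Math Psychol} 1, 1--27 (1964).
\bibitem{horowitz} Horowitz JL. Nonparametric estimation of a generalized additive model with an unknown link function. \emph{Econometrica} 69, 499--513 (2001).
\bibitem{jacho} Jacho-Ch\'avez D, Lewbel A, Linton O. Identification and nonparametric estimation of a transformed additively separable model. \emph{J Econometrics} 156, 392--407 (2010).
\bibitem{rucker} R\"ucker G. Network meta-analysis, electrical networks and graph theory. \emph{Res Synth Methods} 3, 312--324 (2012).
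\bibitem{davies} The bipartite structure of treatment-trial networks reveals the flow of information in network meta-analysis. arXiv:2505.18036 (2025).
\bibitem{severini} Severini TA, Tripathi G. Efficiency bounds for estimating linear functionals of nonparametric regression models with endogenous regressors. \emph{J Econometrics} 170, 491--498 (2012).
\bibitem{ai} Ai C, Chen X. The semiparametric efficiency bound for models of sequential moment restrictions containing unknown functions. \emph{J Econometrics} 170, 442--457 (2012).
\bibitem{hirshberg} Hirshberg DA, Wager S. Augmented minimax linear estimation. \emph{Ann Statist} 49, 3206--3227 (2021).
\bibitem{cns} Chernozhukov V, Newey WK, Singh R. Automatic debiased machine learning of causal and structural effects. \emph{Econometrica} 90, 967--1027 (2022).
\bibitem{berger} Berger RL, Boos DD. P values maximized over a confidence set for the nuisance parameter. \emph{J Am Stat Assoc} 89, 1012--1016 (1994).
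\bibitem{roth} Roth J, Sant'Anna PHC. When is parallel trends sensitive to functional form? \emph{Econometrica} 91, 737--747 (2023).
\bibitem{breiman} Breiman L, Friedman JH. Estimating optimal transformations for multiple regression and correlation. \emph{J Am Stat Assoc} 80, 580--598 (1985).
\bibitem{donnell} Donnell DJ, Buja A, Stuetzle W. Analysis of additive dependencies and concurvities using smallest additive principal components. \emph{Ann Statist} 22, 1635--1668 (1994).
\bibitem{jarai} J\'arai A. \emph{Regularity Properties of Functional Equations in Several Variables}. Springer (2005).
\bibitem{vdv} van der Vaart AW. \emph{Asymptotic Statistics}. Cambridge University Press (1998).
\bibitem{vw} van der Vaart AW, Wellner JA. \emph{Weak Convergence and Empirical Processes}. Springer (1996).
\end{thebibliography}

\end{document}
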